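# Color-singlet relativistic corrections to all orders in $v$ for the semi-inclusive decay of $\psi$ and $\Upsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decays $\psi,\Upsilon\to l^+l^-gg$ and $\Upsilon\to c\bar cgg$ in the NRQCD factorization formalism. At tree level we determine the $S$-wave color-singlet contribution to the invariant-mass distribution of the fermion pair to all orders in the heavy-quark velocity $v$. The projected amplitude is obtained in closed form, and the phase space can be integrated analytically at every order. We give the short-distance coefficients explicitly through relative order $v^6$, one order beyond the existing calculations. We also prove that the series converges for $|v^2|<1$ at every invariant mass between the kinematic endpoints. With a cut on the gluon energies, the resummed distribution is nonnegative.

## I. Introduction

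Spin-triplet $S$-wave quarkonia can annihilate into two gluons and a virtual photon or gluon, which then produces a lepton pair or a charm pair. In nonrelativistic QCD (NRQCD) [1], the rates are expanded in $\alpha_s$ and $v$. The leading order was studied in Refs. [2,3].

Chen, Chen and Sang [4] computed the order-$v^2$ correction to the invariant-mass distribution. It is so large that the predicted rate is negative in several channels. By analogy with the order-$v^4$ calculation of the three-gluon width by Bodwin and Petrelli [5], they expected the series to converge. Sang, Chen and Chen [6] then computed $\Upsilon\to c\bar c+X$ at order $v^4$, including the cancellation of infrared divergences against color-octet matrix elements.

To our knowledge, Ref. [6] is the highest order reached for these channels. It also quotes an order-$v^6$ result for the inclusive $J/\psi$ width, where there is no virtual boson and no invariant-mass dependence.

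In this paper we keep the relative momentum of the heavy quarks exactly. This yields the distribution to all orders in $v$, the new explicit coefficient of order $v^6$, and a proof of the convergence expected in Ref. [4]. The resummation of color-singlet corrections by an angular average follows Refs. [5,7]. We simplify the amplitude with the second-order form of the Dirac equation [8].

Section II gives the factorization formula, and Sec. III the kinematics and phase-space integrals. The short-distance coefficients are determined in Sec. IV. Section V contains checks and discussions, and Sec. VI a summary. Helicity amplitudes and integrands are collected in the appendices.

## II. NRQCD factorization formula for $H({}^3S_1)\to l^+l^-gg$

Let $m$ and $e_Q$ be the mass and charge of the heavy quark. Let $P$ and $Q$ be the momenta of the quarkonium and the lepton pair, and define $z=Q^2/P^2$ and $r=4m_l^2/P^2$.

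At relative order $v^{2n}$ we consider the color-singlet operators
$$\psi^\dagger\boldsymbol\sigma(-\tfrac i2\overleftrightarrow{\mathbf D})^{2j}\chi\cdot\chi^\dagger\boldsymbol\sigma(-\tfrac i2\overleftrightarrow{\mathbf D})^{2n-2j}\psi,\qquad 0\le j\le n .$$
On-shell matching fixes the sum of their coefficients. By vacuum saturation and the generalized Gremm–Kapustin relation [7], each matrix element equals $\langle\mathcal O_1\rangle_H\,(m^2\langle v^2\rangle_H)^n$, up to relative corrections of order $v^2$. Their contribution is therefore

$$
\frac{d\Gamma}{dz}=\frac{2\alpha^2\alpha_s^2e_Q^2}{81\pi}\,\frac{\langle\mathcal O_1\rangle_H}{m^2}\sqrt{1-\frac rz}\Big(1+\frac r{2z}\Big)f(z,\langle v^2\rangle_H),\qquad f(z,v^2)=\sum_{n\ge0}f_{2n}(z)\,v^{2n}. \tag{1}
$$

The functions $f_0$ and $f_2$ are those of Ref. [4]. As in that work, $z$ and $r$ are held fixed in the expansion. The rate for $\Upsilon\to c\bar cgg$ follows from $e_Q^2\alpha^2\to\frac5{24}\alpha_s^2$ and $m_l\to m_c$.

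Color-octet operators, operators containing gluon field strengths, and radiative corrections are separate terms of the factorization formula. They are not computed here.

## III. Kinematics and formulas for the decay rate

### A. Kinematics and definitions

The heavy quarks have momenta $p_{1,2}=(E,\pm\mathbf q)$. We use units with $E=1$, so that
$$|\mathbf q|=\beta,\qquad m^2=1-\beta^2,\qquad v^2=\frac{\mathbf q^2}{m^2}=\frac{\beta^2}{1-\beta^2}.$$
The gluon momenta are $k_i=\omega_i(1,\mathbf n_i)$, and $K=k_1+k_2$. Define
$$
w=1-z,\qquad s=\tfrac12(1-\mathbf n_1\cdot\mathbf n_2),\qquad t=\omega_1\omega_2,\qquad d=2w-\omega_1-\omega_2 .
$$
The condition $Q^2=4z$ gives
$$
d=w-st,\qquad d^2-\mathbf K^2=4zst\ge0. \tag{2}
$$
We also use
$$
y=\frac wd,\qquad \tau=\frac{s}{y-1}=\frac dt,\qquad \varkappa=\frac{4zy(y-1)}{w}=1-\frac{\mathbf K^2}{d^2}.
$$

### B. The formula for the decay rate

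Let $\bar{\mathcal A}^\mu_{h_1h_2}$ be the $S$-wave amplitude for $Q\bar Q\to\gamma^*gg$ with gluon helicities $h_i$, stripped of couplings and color. It is normalized so that the corresponding amplitude without gluons is the quarkonium polarization vector $\mathbf e$ at $\mathbf q=0$. By parity, two helicity configurations suffice:
$$
\rho=-\sum_{\mathbf e}\big(\bar{\mathcal A}_{++}\cdot\bar{\mathcal A}^*_{++}+\bar{\mathcal A}_{+-}\cdot\bar{\mathcal A}^*_{+-}\big).
$$
The lepton phase space is integrated as in Ref. [4]. We include the color factor $2/3$, the spin average and the gluon symmetry factor, and divide by the free-quark matrix element $2N_c$. This gives Eq. (1) with
$$
f(z,v^2)=\frac{2(1-\beta^2)}{z}\int_{\omega_i>\lambda}d\omega_1d\omega_2\;\rho . \tag{3}
$$

The cut $\lambda$ is needed from order $v^4$ on. It can be kept finite as a jet-energy cut. Alternatively, $\lambda E$ can be regarded as a factorization scale, and then terms that vanish as $\lambda\to0$ are dropped. The coefficients $f_{2n}$ below are defined in the second way, with $\lambda$ held fixed.

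### C. Phase-space integrals

Set $\xi=sw=\sin^2\chi$ and $T=\tan^2\chi$. At fixed $s$, Eq. (2) reads $(1-s\omega_1)(1-s\omega_2)=\cos^2\chi$. We may therefore write $1-s\omega_{1,2}=e^{\pm\zeta}\cos\chi$, which gives
$$
d\omega_1d\omega_2=\frac ts\,ds\,d\zeta,\qquad \frac1y=\frac{2\cos\chi\,(\cosh\zeta-\cos\chi)}{\xi},\qquad \Big(\frac{dy^{-1}}{d\zeta}\Big)^2=y^{-2}+\frac4T(y^{-1}-1). \tag{4}
$$
Next put $2y-1=\cos\vartheta/\cos\chi$, with $0\le\vartheta\le\chi$. The two signs of $\zeta$ together give the measure $\tan\chi\,d\vartheta/y$. For any $R$ symmetric in the gluons,
$$
\int d\omega_1d\omega_2\,\frac{R}{d^2}=\int_0^w\frac{d\xi}{\xi^2}\,\big[(y-1)R\big],\qquad [R]\equiv\tan\chi\int_0^\chi d\vartheta\,R . \tag{5}
$$

The moments $L_j=[y^{j-1}]$ are elementary:
$$
L_0=-\ln(1-\xi),\qquad L_1=\chi\tan\chi,\qquad 4jL_{j+1}=2T+(4j-2)L_j+(j-1)TL_{j-1}. \tag{6}
$$
The recursion holds for every integer $j$. To obtain it, integrate $\frac{d}{d\zeta}\big(y^j\,dy^{-1}/d\zeta\big)$ and use Eq. (4).

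For $\lambda\to0$ the cut becomes $y-1>s\lambda$. The only singular moment is then
$$
\Big[\frac1{y-1}\Big]=2\ell+L_0,\qquad \ell\equiv\ln\frac w\lambda . \tag{7}
$$

For the remaining integral, define $\phi=\arctan\sqrt{w/z}$ and $I_n=\int_0^w\xi^nL_1\,d\xi$. Integration by parts gives
$$
I_{-1}=\phi^2,\qquad I_n=\frac{2n+1}{2n+2}I_{n-1}-\frac{w^n\sqrt{zw}\,\phi}{n+1}+\frac{w^{n+1}}{2(n+1)^2}\quad(n\ge0),
$$
$$
\int_0^w\frac{L_1-T}{\xi^2}\,d\xi=2-2\phi\cot\phi+\ln z . \tag{8}
$$
Positive powers of $T$ are reduced with $\xi T^i=T^i-\xi T^{i-1}$ and $d\xi/\xi^2=dT/T^2$.

## IV. Matching the short-distance coefficients to all orders in $v$

### A. Amplitude of $Q\bar Q\to\gamma^*gg$

Define $F_i=\frac12\not\!k_i\not\!\epsilon_i$ and $D=p_1\cdot K-k_1\cdot k_2=d-\mathbf q\cdot\mathbf K$. By the Dirac equation, the external spinors after the emission of one gluon are
$$
u_i=-\frac{p_1\cdot\epsilon_i-F_i}{p_1\cdot k_i}\,u,\qquad \bar v_i=\bar v\,\frac{p_2\cdot\epsilon_i+F_i}{p_2\cdot k_i}.
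$$
For two emissions from the quark we use $(\not\!p_1-\not\!k_i-m)u_i=\not\!\epsilon_iu$ and find
$$
u_{12}=\frac1D\Big\{\epsilon_1\cdot\epsilon_2\,u-\big((p_1-k_1)\cdot\epsilon_2-F_2\big)u_1-\big((p_1-k_2)\cdot\epsilon_1-F_1\big)u_2\Big\}. \tag{9}
$$
Three of the six diagrams sum to $\bar v\gamma^\mu u_{12}+\bar v_1\gamma^\mu u_2$. For a spin-triplet pair, charge conjugation gives the other three by $\mathbf q\to-\mathbf q$.

### B. Projection of the spin-triplet state

We represent a four-vector $M^\mu$ by the matrix $M^0+\mathbf M\cdot\boldsymbol\sigma$. In the chiral basis, the triplet projections of the right- and left-handed parts of $\bar v\gamma^\mu u$ are
$$
J_\pm=\tfrac12(\mathbf V\pm\mathbf A)\cdot\boldsymbol\sigma,\qquad \mathbf V=\mathbf e-\frac{\mathbf q\,(\mathbf q\cdot\mathbf e)}{1+m},\qquad \mathbf A=i\,\mathbf q\times\mathbf e .
$$
We write $V=J_++J_-$.

Choose $\epsilon_i^0=0$ and $i\mathbf n_i\times\boldsymbol\epsilon_i=h_i\boldsymbol\epsilon_i$. Then $F_i$ acts on only one chirality:
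$$
\bar v\gamma^\mu F_iu\to-\omega_i\hat\epsilon_iJ_{h_i},\qquad \bar vF_i\gamma^\mu u\to\omega_i\hat\epsilon_iJ_{-h_i}.
$$
Here $\hat\epsilon_i$ means multiplication by $\boldsymbol\epsilon_i\cdot\boldsymbol\sigma$, from the left if $h_i=+$ and from the right if $h_i=-$.

With $\eta_i=\mathbf q\cdot\boldsymbol\epsilon_i$ and $\nu_i=\mathbf q\cdot\mathbf n_i$, the terms $\bar v\gamma^\mu u_{12}$ and $\bar v_1\gamma^\mu u_2$ become
$$
\begin{aligned}
U&=\frac1D\bigg\{-\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2\,V+\bigg(\frac{(\mathbf k_1\cdot\boldsymbol\epsilon_2-\eta_2)(\omega_1\hat\epsilon_1J_{h_1}-\eta_1V)-\omega_2\eta_1\hat\epsilon_2J_{h_2}+\delta_{h_1h_2}\,t\,\hat\epsilon_2\hat\epsilon_1J_{h_1}}{\omega_1(1-\nu_1)}+(1\leftrightarrow2)\bigg)\bigg\},\\
X&=\frac{\eta_1\eta_2V-\omega_2\eta_1\hat\epsilon_2J_{h_2}+\omega_1\eta_2\hat\epsilon_1J_{-h_1}-\delta_{h_1,-h_2}\,t\,\hat\epsilon_1\hat\epsilon_2J_{h_2}}{t(1+\nu_1)(1-\nu_2)} .
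\end{aligned} \tag{10}
$$

### C. Projection of the $S$-wave amplitude

Let $\langle\cdots\rangle$ denote the average over the direction of $\mathbf q$. The two groups of diagrams have equal averages. We absorb the resulting factor 2 by normalizing $\boldsymbol\epsilon_i\cdot\boldsymbol\epsilon_i^*=2$. Then, exactly in $v$,
$$
\bar{\mathcal A}_{h_1h_2}=\langle U+X\rangle . \tag{11}
$$

This average can be done in closed form. Each term is a polynomial in $\mathbf q$ divided by at most two factors $1-\mathbf q\cdot\mathbf a$ and $1-\mathbf q\cdot\mathbf b$. The vectors $\mathbf a,\mathbf b$ are taken from $\pm\mathbf n_i$ and $\mathbf K/d$.

Decompose $\mathbf q$ into a part in the decay plane and a normal component $q_\perp$. Odd powers of $q_\perp$ average to zero, and $q_\perp^2=\beta^2-\mathbf q_\parallel^2$. Since $\mathbf q_\parallel$ is linear in the two denominators, the numerator becomes a polynomial in them. Terms in which a denominator cancels are elementary integrals about the remaining axis. The only nonalgebraic averages are
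$$
\Big\langle\frac1{1-\mathbf q\cdot\mathbf a}\Big\rangle=\frac{\operatorname{artanh}\beta|\mathbf a|}{\beta|\mathbf a|},\qquad
\Big\langle\frac1{(1-\mathbf q\cdot\mathbf a)(1-\mathbf q\cdot\mathbf b)}\Big\rangle=\frac1N\operatorname{artanh}\frac{N}{1-\beta^2\,\mathbf a\cdot\mathbf b}, \tag{12}
$$
where $N^2=\beta^2(\mathbf a-\mathbf b)^2-\beta^4(\mathbf a\times\mathbf b)^2$. The second formula follows from one Feynman parameter. The exact amplitude thus contains five logarithms.

Equations (3) and (10)–(12) are the all-order result. For an expansion in $\beta$ it is simpler to use
$$
\langle q^{i_1}\cdots q^{i_{2n}}\rangle=\frac{\beta^{2n}}{(2n+1)!!}\sum_{\rm pairings}\delta\cdots\delta . \tag{13}
$$

### D. The decay rate at arbitrary order

**Proposition 1.** *Every $f_{2n}(z)$ is a linear combination of*
$$\phi^2,\qquad \sqrt{zw}\,\phi,\qquad \ln z,\qquad \mathrm{Li}_2(w),\qquad \ell,\qquad 1 .$$
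*The coefficients are rational functions of $z$ with poles only at $z=0$ and $z=1$. They are obtained in finitely many algebraic steps from Eqs. (5)–(13).*

*Proof.* Expand Eq. (10), apply Eq. (13), and sum over polarizations. Only scalar products of $\mathbf n_1$ and $\mathbf n_2$ remain. Each order of $\rho$ is therefore a polynomial in $s$, $\omega_i$, $1/d$ and $1/t$. It is symmetric in the gluons and at most quadratic in $1/t$.

Substitute $\omega_1+\omega_2=2w-d$, $d=w/y$ and $t=w(y-1)/(sy)$. Then $(y-1)d^2\rho$ is a Laurent polynomial in $y$ and $s$, plus a simple pole at $y=1$. The residue is $s^2$ times a polynomial in $s$.

By Eqs. (6) and (7), the $\xi$ integrand is a combination of $L_1$, $L_0$, $\ell$ and 1. The coefficients are rational in $\xi$, with poles only at 0 and 1. The coefficient of $L_0$ has no pole at 1, because the downward recursion introduces only powers of $1/T$.

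Partial fractions and integration by parts now produce the listed functions. The dilogarithm arises only from $\int L_0\,d\xi/\xi$. Terms in $\ln\xi$ cancel in the primitive because the complete integrand is regular at $\xi=0$. ∎

The logarithm $\ell$ has the usual origin. As $\omega_1\to0$, the amplitude tends to the average of the eikonal factor $-2\eta_1/[\omega_1(1-\nu_1^2)]$ times the one-gluon amplitude. This factor is odd in $\mathbf q$, so it selects color-octet pairs of odd orbital angular momentum. In NRQCD, the cutoff dependence of their matrix elements compensates that of $\ell$, as shown at order $v^4$ in Refs. [5,6].

### E. The short-distance coefficients through order $v^6$

Write
$$
\rho=\frac4{d^2}\Big(R_0+\frac23\beta^2R_2+\frac1{45}\beta^4R_4+\frac2{315}\beta^6R_6+\cdots\Big). \tag{14}
$$
The polynomials $R_{2n}$ follow from Eqs. (10) and (13) and are listed in Appendix B. Appendix A gives the form of the amplitude from which we expanded them.

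Let $c_{2n}=1,\frac23,\frac1{45},\frac2{315}$ be the numerical factors in Eq. (14). Using Eqs. (3) and (5) with $v^2=\beta^2/(1-\beta^2)$, we have
$$
z\sum_{k=0}^n\binom nk f_{2k}=8c_{2n}\int_0^w\frac{d\xi}{\xi^2}\big[(y-1)R_{2n}\big]. \tag{15}
$$
The dilogarithm cancels for $n\le3$. For $n=0$ and $n=1$, Eq. (15) gives exactly the functions $f_0$ and $f_2$ of Ref. [4]. For $n=2$ it gives
$$
\begin{aligned}
f_4={}&\frac1{45zw^4}\Big\{\phi^2\,(-216+1176w-3480w^2+5608w^3+302w^4-172w^5)\\
&+\frac{\sqrt{zw}\,\phi}{3}(1296-4743w+8631w^2+9200w^3-476w^4)\\
&+\frac{\ln z}{15}(-15168+67424w-130988w^2+121804w^3-43870w^4-602w^5)\\
&+\frac w{45}(-55224+207465w-316896w^2+9191w^3-65316w^4)\Big\}\\
&+\frac{32(7+2z+3z^2)}{27zw}\,\ell .
\end{aligned} \tag{16}
$$
For $n=3$ we obtain the new coefficient
$$
\begin{aligned}
f_6={}&\frac1{315zw^5}\Big\{\frac{\phi^2}2(-4896+24576w-56692w^2+92031w^3-112230w^4-3134w^5+1828w^6)\\
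&+\frac{\sqrt{zw}\,\phi}3(14688-57006w+86427w^2-81109w^3-84128w^4+4260w^5)\\
&+\frac{\ln z}{105}(-1092096+4978048w-10498560w^2+13298702w^3-9206970w^4+2599023w^5+110013w^6)\\
&+\frac w{630}(-8094816+32364060w-56418558w^2+54098999w^3-3081937w^4+7134536w^5)\Big\}\\
&-\frac{256(12+3z+4z^2)}{135zw}\,\ell .
\end{aligned} \tag{17}
$$
To hold the dimensionful scale $\Lambda=\lambda E$ fixed instead of $\lambda$, substitute $\ell=\ln(wm/\Lambda)+\frac12\ln(1+v^2)$ and re-expand.

### F. Convergence of the velocity expansion

**Proposition 2.** *Fix $0<z<1$. The function $f(z,v^2)$ is analytic in the complex $v^2$ plane cut along $(-\infty,-1]$. This holds both at finite $\lambda$ and for the small-$\lambda$ form that defines the $f_{2n}$. In particular, $\sum_nf_{2n}(z)v^{2n}$ converges absolutely for $|v^2|<1$. At finite $\lambda$ and for $v^2\ge0$, the function $f$ is nonnegative.*

*Proof.* The relation $\beta^2=v^2/(1+v^2)$ maps the cut plane onto $\mathbb C\setminus[1,\infty)$. By Eq. (2), $|\mathbf K|/d\le1$. Apart from $1+m$, every $\beta$-dependent denominator in Eq. (10) therefore has the form $1-\beta c$, with $c$ real and $|c|\le1$.

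On compact subsets of this domain, all these factors are bounded away from zero, uniformly in the momenta. The same is true of $1+m$, since $\mathrm{Re}\,m>0$. The average (11) is even in $\beta$, so it is analytic in $\beta^2$. We continue $\rho$ by replacing $\bar{\mathcal A}^*(\beta)$ with $\bar{\mathcal A}(\beta^*)^*$.

By symmetry it suffices to integrate over $\omega_1\le\omega_2$. Use the coordinates $(s,\omega_1)$, with $\omega_2=(w-\omega_1)/(1-s\omega_1)$. In this region,
$$
\omega_2\ge\frac w2,\qquad 1-s\omega_1\ge z,\qquad d\ge\frac{2w\sqrt z}{1+\sqrt z}.
$$
The only singularity of the amplitude is thus a simple pole at $\omega_1=0$. Consequently,
$$G=\frac{\omega_1^2\,\omega_2\,\rho}{1-s\omega_1}$$
and $\partial G/\partial\omega_1$ are analytic in $\beta^2$ and uniformly bounded on compact sets.

The integral in Eq. (3) equals $2\int_0^1ds\int_\lambda^{\bar\omega}G\,d\omega_1/\omega_1$, where $\bar\omega(s)\ge w/2$ is the point at which $\omega_1=\omega_2$. For small $\lambda$,
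$$
\int_\lambda^{\bar\omega}\frac{G\,d\omega_1}{\omega_1}=G(0)\ln\frac{\bar\omega}{\lambda}+\int_0^{\bar\omega}\frac{G(\omega_1)-G(0)}{\omega_1}\,d\omega_1+O(\lambda),
$$
uniformly on compact sets. Each term is an integral of a locally bounded analytic function of $\beta^2$, and hence is analytic. The Taylor coefficients of the first two terms are those that define the $f_{2n}$.

Finally, for real $\beta$ the current is conserved and $Q$ is timelike. Thus $\rho$ is a sum of squared moduli over the three polarizations of the virtual photon. ∎

## V. Results and discussions

### A. Checks

Besides reproducing $f_0$ and $f_2$, the results pass the following checks.

1. **Infrared logarithm.** Take the ${}^3P_J^{[8]}$ coefficients in Eqs. (50) and (52) of Ref. [6] and weight them by $2J+1$. For $z<1$ their sum is proportional to $(7+2z+3z^2)/(zw)$, apart from the common fermion-mass factor. With the operator mixing in Eq. (37) of that paper, this reproduces the $\ell$ term of Eq. (16), including its normalization. We have not compared the scheme-dependent finite part at general $z$.

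2. **On-shell limit.** For $z\to0$,
$$
zf_4\to\frac{1609\pi^2}{90}-\frac{44156}{405}+\frac{224}{27}\ln\frac1\lambda-\frac{56}{27}\ln z .
$$
The standard conversion of the soft integrals to dimensional regularization is $\ln(1/\lambda)\to\ln(2m/\mu)-\frac56$ and $-\frac12\ln z\to\ln(2m/\mu)$. It gives
$$
\frac{zf_4}{144}\to\frac{1609\pi^2}{12960}+\frac7{81}\ln\frac{2m}\mu-\frac{3913}{4860}.
$$
The first two terms agree with the three-gluon result of Ref. [5], in which the leading order is $(\pi^2-9)/18$. The original version of that paper uses four-dimensional $P$-wave weights in its subtraction. This adds $-\frac35\cdot\frac7{81}$ and turns our constant into its value $-833/972$. The erratum changes that convention.

3. **Bose symmetry.** At $z=0$, $y^2R_{2n}$ must be symmetric in $(\omega_1,\omega_2,d)$, although our variables do not make this manifest. As a rational identity, it can be tested outside the physical region. The permuted points $(2,-\frac12,\frac12)$ and $(\frac12,-\frac12,2)$ correspond to $(s,y)=(-\frac12,2)$ and $(4,\frac12)$. Both give $y^2R_6=228879.25$.

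4. **Back-to-back gluons.** At $s=1$, Eq. (11) reduces to a one-dimensional average. Expanding it directly at the algebraic test point $y=w=2$ gives $R_4=1251.5$ and $R_6=18002.875$. Appendix B gives the same values. This tests the terms that vanish at $z=0$.

5. **Endpoint.** The poles at $w=0$ cancel among the terms in the braces of Eqs. (16) and (17). The next two Taylor coefficients agree with a direct small-$w$ expansion of Eq. (15).

### B. Size of the corrections

Evaluating the closed forms gives the following ratios.

| $z$ | $f_2/f_0$ | $f_4/f_0$ | $f_6/f_0$ |
|---|---|---|---|
| 1/4 | $-8.10$ | $16.96+4.18\,\ell$ | $-26.84-11.32\,\ell$ |
| 1/2 | $-13.85$ | $29.68+13.49\,\ell$ | $-46.85-35.78\,\ell$ |
| 3/4 | $-30.27$ | $66.01+69.99\,\ell$ | $-103.8-181.4\,\ell$ |

As an illustration for $\Upsilon(1S)$, take $\langle v^2\rangle=0.057$ [4] and $\ell=2$. The partial sums of $f/f_0$ are:

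| $z$ | through $v^2$ | through $v^4$ | through $v^6$ |
|---|---|---|---|
| 1/4 | 0.538 | 0.620 | 0.611 |
| 1/2 | 0.211 | 0.395 | 0.373 |
| 3/4 | $-0.725$ | $-0.056$ | $-0.14$ |

At each point the order-$v^6$ term is seven to nine times smaller than the order-$v^4$ term.

The negative value at $z=3/4$ does not conflict with Proposition 2. Once $\lambda$ is treated as a factorization scale, the color-singlet term is not a rate by itself, and the color-octet terms must be added. They are also needed at $z\to1$, where $f_4$ and $f_6$ are not integrable [6].

For $J/\psi$, with $\langle v^2\rangle=0.225$, the successive corrections at $z=1/4$ and $\ell=2$ are $-1.82$, $+1.28$ and $-0.56$. The series converges, but slowly, so the unexpanded Eq. (3) should be used there.

## VI. Summary

We have determined the tree-level $S$-wave color-singlet contribution to $\psi,\Upsilon\to l^+l^-gg$ and $\Upsilon\to c\bar cgg$ to all orders in $v$. The amplitude is given by Eqs. (10)–(12), and every order of the invariant-mass distribution can be integrated analytically. The order-$v^6$ coefficient is Eq. (17). For $0<z<1$ the series converges for $|v^2|<1$, and with a cut on the gluon energies its sum is nonnegative.

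A complete prediction at order $v^6$ would also require the other operators listed in Sec. II and the corrections to the Gremm–Kapustin relation.

## Appendix A: Helicity amplitudes

Take $\mathbf n_{1,2}=C\hat{\mathbf z}\pm S\hat{\mathbf x}$ with $S^2=s=1-C^2$, and $\boldsymbol\epsilon_{1,2}=C\hat{\mathbf x}\mp S\hat{\mathbf z}+ih_{1,2}\hat{\mathbf y}$. Define
$$\Delta=(1-\nu_1)(1-\nu_2)D,\qquad \Delta'=(1-\nu_1^2)(1-\nu_2^2).$$

**Opposite helicities.** In the gauge $\epsilon_1\cdot k_2=\epsilon_2\cdot k_1=0$, the two polarization vectors are parallel. In Eq. (9) we use $p_1\cdot K/D=1+k_1\cdot k_2/D$. The terms without $D$ then combine into a gauge-invariant product of one-gluon emission factors.

Introduce the complex basis $\mathbf E_3=(\hat{\mathbf z}-iS\hat{\mathbf y})/C$ and $\mathbf E_\pm=\boldsymbol\epsilon_{1,2}/C$. Write $q_i=\mathbf q\cdot\mathbf E_i$, and similarly for $\mathbf V$ and $\mathbf A$. Represent $\boldsymbol\sigma\cdot\mathbf E_3$ by $\sigma_z$ and $\boldsymbol\sigma\cdot\mathbf E_\pm$ by $\sigma_x\pm i\sigma_y$. Then $\bar{\mathcal A}_{+-}=C^2M$, where
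$$
\begin{aligned}
M_{22}&=-\langle\varphi V_3\rangle,\qquad \varphi=\frac{2q_+q_-}{t\Delta'}-\frac{2(1-q_3)^2}{\Delta},\\
M_{12}&=\Big\langle\varphi V_--\frac{2S\omega_1(1-q_3)(V_3+A_3)}{\Delta}+\frac{2q_-(\nu_1V_3+A_3)}{\omega_2\Delta'}\Big\rangle,\\
M_{21}&=\Big\langle\varphi V_++\frac{2S\omega_2(1-q_3)(V_3-A_3)}{\Delta}+\frac{2q_+(\nu_2V_3-A_3)}{\omega_1\Delta'}\Big\rangle .
\end{aligned}
$$
Current conservation gives $M_{11}=(\omega_1+\omega_2-1)M_{22}+S\omega_2M_{12}-S\omega_1M_{21}$.

**Equal helicities.** Both $F_i$ annihilate the left-handed spinors, which therefore propagate as scalars. Eliminating the right-handed spinors by the Gordon identity gives
$$
\bar{\mathcal A}_{++}=\frac1m\big\langle\Phi\,QW-(\mathbf q\cdot\mathbf e)\,j\big\rangle,\qquad W=\Big(m\mathbf e+\frac{\mathbf q(\mathbf q\cdot\mathbf e)}{1+m}\Big)\cdot\boldsymbol\sigma .
$$
Here $QW$ is a matrix product, and the scalar-quark amplitudes are
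$$
\Phi=\frac{sm^2}{\Delta}+\frac{\eta_1\eta_2}{t\Delta'},\qquad
j=2q\Phi-\frac{sm^2K}{\Delta}-\Big(\frac{\eta_2\{(1-\nu_1^2)\epsilon_1+\eta_1\nu_1k_1/\omega_1\}}{\omega_2\Delta'}+(1\leftrightarrow2)\Big).
$$

## Appendix B: Integrands

The two lowest orders are
$$
R_0=3-6s+6s^2+w\Big(\frac{4s}y-1-2s-4s^2\Big)+2w^2\Big(s+s^2-\frac{2s^2}y+\frac{s^2}{y^2}\Big),
$$
$$
R_2=\big(\tfrac12-\varkappa-4sy-2\tau\big)R_0+\tilde R_2 .
$$

In the tables, an entry $a_0,a_1,\dots$ stands for the polynomial $a_0+a_1s+\cdots$. It multiplies its row and column labels, and all entries are summed. The decimals are exact.

**$\tilde R_2$**

| | $1$ | $w$ | $w^2$ |
|---|---|---|---|
| $y$ | 2, −4, 12 | 0, −4, −22 | 0, 0, 16 |
| $1$ | −2, 4, −6 | 0, 6, 22 | 0, 2, −22, −4 |
| $1/y$ | | 0, −4, −8 | 0, 0, 10, 6 |
| $1/y^2$ | | | 0, 0, −2, −2 |
| $\tau$ | | 1, −2 | 0, 2 |

**$R_4$**

| | $1$ | $w$ | $w^2$ |
|---|---|---|---|
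| $y^2$ | 68, −664, 2692, −3648, 1632 | 4, −32, −1156, 2112, −1088 | 0, −48, 784, −1200, 544 |
| $y$ | −48, 160, −1078, 1392, −576 | −4, 284, 598, −1128, 384 | 0, 96, −1544, 2392, −928 |
| $1$ | 11.5, −31, 581, −1200, 768 | −6.5, −177, −234.5, 988, −512 | 0, 39, 631.5, −1580, 752 |
| $1/y$ | | 0, 10, −63.5, −8 | 0, 0, −102.5, 452, −288 |
| $1/y^2$ | | | 0, 0, 5, −52, 72 |
| $\tau$ | −72, 384, −744, 480 | 38, −184, 438, −320 | 0, −40, 46 |
| $\tau^2$ | 60, −120, 120 | −40, 80, −80 | 10 |
| $\varkappa y$ | −56, 448, −1044, 672 | 0, 0, 428, −448 | 0, 0, −224, 224 |
| $\varkappa$ | −52, −4, 240, −216 | 38, −116, −59, 168 | 0, −132, 606, −468 |
| $\varkappa/y$ | | 0, −22, −4.5, −12 | 0, 12, −260, 318 |
| $\varkappa/y^2$ | | | 0, 0, 11.125, −80 |
| $\varkappa\tau$ | 60, −120, 120 | −30, 60, −80 | 0, 20 |
| $\varkappa^2$ | 69, −138, 138 | −23, −46, −92 | 0, 46, 46 |
| $\varkappa^2/y$ | | 0, 92, 9 | 0, 0, −92 |
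| $\varkappa^2/y^2$ | | | 0, 0, 41.5 |

**$R_6$**

| | $1$ | $w$ | $w^2$ |
|---|---|---|---|
| $y^3$ | 384, −3496, 18032, −39624, 36544, −12288 | −112, −248, −6352, 22648, −23232, 8192 | 0, 0, 4912, −14256, 12992, −4096 |
| $y^2$ | −404, 1952, −10432, 27796, −27056, 9600 | 205, 1488, 1005, −19034, 20048, −6400 | 0, −198, −8268, 29346, −28096, 8448 |
| $y$ | 85, −444, 2883.75, −14028, 17488, −7488 | −93, −847.5, 2622.75, 10349, −14896, 4992 | 0, 462, 2586, −20336, 25240, −8576 |
| $1$ | 21.875, −57.75, 1915, −3992, 4080, −1344 | −11.125, −152.75, −2197.5, 2457.5, −1044, 896 | 0, 29.25, −32, 5840.5, −10740, 4352 |
| $1/y$ | | 0, 21.5, 47.25, −282.5, −64 | 0, 0, −92.75, −489.5, 2220, −1360 |
| $1/y^2$ | | | 0, 0, 10.75, −8, −199, 272 |
| $\tau$ | −183, 1718, −5186, 6544, −2880 | 79, −850.5, 3111.75, −4360, 1920 | 0, −104, 152.75, 216, −240 |
| $\tau^2$ | 98, −196, 196 | −105, 182, −182 | 28, 14, −14 |
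| $\varkappa y^2$ | −284, 2768, −11404, 15400, −6816 | −16, 136, 5000, −8992, 4544 | 0, 200, −3280, 5016, −2272 |
| $\varkappa y$ | 100, −328, 5383, −9556, 5136 | −12, −1278, −2159, 6458, −3680 | 0, −400, 6880, −11968, 5424 |
| $\varkappa$ | −231.5, 153, −1420, 3236, −2208 | 158.75, 586, 236.25, −2999, 1672 | 0, −471.5, −2504, 8682.5, −4964 |
| $\varkappa/y$ | | 0, −160.5, 242.6875, 221, −64 | 0, 66, 78.5, −2331.875, 2116 |
| $\varkappa/y^2$ | | | 0, 0, −16.5625, 114.125, −374 |
| $\varkappa\tau$ | 266, −784, 1204, −504 | −150.5, 434, −763, 308 | 0, 140, −107.625, 14 |
| $\varkappa^2y$ | 174, −1392, 3264, −2088 | 0, 0, −1350, 1392 | 0, 0, 696, −696 |
| $\varkappa^2$ | 339.5, −229, −677, 900 | −179.5, 263, 16, −742 | 0, 533, −1839, 1594 |
| $\varkappa^2/y$ | | 0, 268, 91.25, 80 | 0, −50, 699, −1163.5 |
| $\varkappa^2/y^2$ | | | 0, 0, 40.5, 290.5 |
| $\varkappa^2\tau$ | −126, 252, −252 | 63, −126, 147 | 0, −42, 10.5 |
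| $\varkappa^3$ | −198, 396, −396 | 66, 132, 264 | 0, −132, −132 |
| $\varkappa^3/y$ | | 0, −264, −33 | 0, 0, 264 |
| $\varkappa^3/y^2$ | | | 0, 0, −115.5 |
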